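\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the asymptotics for the number of\\ high-dimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_d(n)$ count the $d$-dimensional partitions of shape $n\times\dots\times n$ with entries in $\{0,1,\dots,n\}$. We give a short proof that
$$\log_2 P_d(n)=(1+o(1))\sqrt{\frac{6}{(d+1)\pi}}\cdot\frac{n^{d+1}}{\sqrt{n^2-1}}$$
as $d\to\infty$, uniformly in $n\ge 2$. This is due to Pohoata and Zakharov for fixed $n$, and to Falgas-Ravry, R\"aty and Tomon in general. Our argument consists of a telescoping sum, Hoeffding's inequality, and one greedy pass through an antichain. It needs no chain decomposition, matching theory, supersaturation theorem or entropy.
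\end{abstract}

\section{Introduction}

Write $[n]=\{0,1,\dots,n-1\}$, and let $P_d(n)$ be the number of arrays $A:[n]^d\to\{0,1,\dots,n\}$ that are weakly decreasing in each coordinate. Such arrays are called \emph{$d$-dimensional partitions}. One has $P_1(n)=\binom{2n}{n}$, and MacMahon found a product formula for $P_2(n)$, but no comparable formula is known in higher dimensions. Moshkovitz and Shapira \cite{MS} asked how $\log_2P_d(n)$ grows with $d$. The purpose of this note is to give a simple proof of the answer.

\begin{theorem}\label{main}
As $d\to\infty$, uniformly in $n\ge2$,
$$\log_2P_d(n)=(1+o(1))\sqrt{\frac{6}{(d+1)\pi}}\cdot\frac{n^{d+1}}{\sqrt{n^2-1}}.$$
\end{theorem}

For fixed $n$, this is the main theorem of Pohoata and Zakharov \cite{PZ}, with one correction. Their Theorem 1.1 is printed for $n\ge1$, with $n^d$ as the last factor. That form follows from Theorem \ref{main} whenever $n$ also tends to infinity, at any rate. For fixed $n\ge2$ the extra factor $n/\sqrt{n^2-1}$ is necessary, and it is what their argument gives. The case $n=1$ must be left out, since $P_d(1)=2$.

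As in \cite{PZ}, the theorem comes from a count of antichains. Order $[n]^D$ by putting $x\preccurlyeq y$ if $x_i\le y_i$ for all $i$. An \emph{antichain} is a set of pairwise incomparable points. Let $\mathcal A_{D,n}$ be the number of antichains in $[n]^D$, and let $N_{D,n}$ be the largest size of an antichain. This size is attained by a middle level \cite{BTK}, and Anderson \cite{Anderson} showed that
\begin{equation}\label{width}
N_{D,n}=(1+o(1))\sqrt{\frac{6}{\pi(n^2-1)D}}\cdot n^D
\end{equation}
as $D\to\infty$, uniformly in $n\ge2$. (The remark at the end of the paper also derives \eqref{width} from our lemmas.) We prove the following.

\begin{theorem}\label{anti}
There is an absolute constant $K$ such that, for all $n,D\ge2$,
$$N_{D,n}\le\log_2\mathcal A_{D,n}\le\left(1+K\sqrt{\frac{\log D}{D}}\right)N_{D,n}.$$
\end{theorem}

This strengthens \cite[Theorem 1.2]{PZ}, where the relative error is $C_n\log D/\sqrt D$ with $C_n$ depending on $n$. The lower bound is immediate, because subsets of antichains are antichains.

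To deduce Theorem \ref{main}, encode a partition $A$ by the set $\{(x,s)\in[n]^d\times[n]:s<A(x)\}$. This is a bijection onto the downward closed subsets of $[n]^{d+1}$, and taking maximal elements is a bijection from these subsets onto the antichains. Hence $P_d(n)=\mathcal A_{d+1,n}$, as noted in \cite{MS}, and Theorem \ref{main} follows from Theorem \ref{anti} and \eqref{width}.

There are several earlier proofs of estimates of this kind. The case $n=2$ is Kleitman's theorem on Dedekind's problem \cite{Kleitman}. It was reproved with entropy by Pippenger \cite{Pippenger} and Kahn \cite{Kahn}, and with graph containers by Balogh, Treglown and Wagner \cite{BTW}. Noel, Scott and Sudakov \cite{NSS} used containers for $n=3$, a case in which Jenssen, Park and Sarantis \cite{JPS} have now found the asymptotics of $\mathcal A_{D,3}$ itself. Carroll, Cooper and Tetali \cite{CCT} extended Pippenger's method to $n$ growing slowly with $D$, and Park, Sarantis and Tetali \cite{PST} pushed it to $n=o(D/\log^3D)$. The proof in \cite{PZ} builds a random chain decomposition from the matching polytope, deduces a supersaturation theorem, and applies a two-round container lemma. Uniformity in $n$ was first obtained by Falgas-Ravry, R\"aty and Tomon \cite{FRT}, using a normalized matching flow, local limit estimates and a partition into long chains. Their relative error $O(\log^3D/D)$ is smaller than ours, and we do not recover it. What we offer is a much shorter route to Theorem \ref{main}.

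Several of our ingredients are borrowed. Fingerprints and containers go back to Kleitman and Winston \cite{KW} and to Sapozhenko \cite{Sap}. The edge weights $j(n-j)$ are those of \cite{PZ}. For $n=2$, Lemma \ref{boundary} is the classical fact that majority maximizes total influence among monotone functions (see \cite[Chapter 2]{OD}), and the idea of controlling antichains through the edge boundary of an up-set is present in the identity of Ahlswede and Zhang \cite{AZ}. Lemma \ref{lines} is the row and column encoding of planar antichains, and \cite{FRT} also uses this encoding to count fingerprints. Two steps are new as far as we know. We bound the containers directly by their weighted boundary, and we scan an antichain from the top down, so that the points which pay for the fingerprint form an antichain themselves. Together these steps replace supersaturation.

Finally, Moshkovitz and Shapira \cite{MS} proved that $P_d(n)+1$ is the $(d+1)$-color Ramsey number of the monotone $3$-uniform path with $n$ edges, which was introduced by Fox, Pach, Sudakov and Suk \cite{FPSS}. So Theorem \ref{main} also gives the asymptotics of the logarithm of that number.

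\section{Proof of Theorem \ref{anti}}

Fix $n,D\ge2$ and write $N=N_{D,n}$. The \emph{rank} of $x\in[n]^D$ is $r(x)=x_1+\dots+x_D$, and a \emph{level} consists of all points of a given rank. There are at most $nD$ levels and each is an antichain, so
\begin{equation}\label{crude}
n^{D-1}\le DN.
\end{equation}
A \emph{line in direction $i$} is a set of $n$ points that agree outside the $i$th coordinate, and $e_i$ is the $i$th unit vector. A set $U\subset[n]^D$ is an \emph{up-set} if $x\in U$ and $x\preccurlyeq y$ imply $y\in U$. Put
$$k=1+2\sqrt{D\log D},$$
where $\log$ is the natural logarithm. Let $D_0$ be an absolute constant such that $4\le k\le D/4$ whenever $D\ge D_0$. The heart of the proof is the following container theorem.

\begin{theorem}\label{containers}
Let $D\ge D_0$. One can assign to every $S\subset[n]^D$ a set $C(S)\subset[n]^D$ so that
\begin{enumerate}
\item[(i)] $|C(S)|\le(1+8k/D)N$ for every $S$;
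\item[(ii)] every antichain $I$ has a subset $S$ with $|S|\le3N/k$ and $I\setminus S\subset C(S)$.
\end{enumerate}
\end{theorem}

We prove this in Section 2.1 and deduce Theorem \ref{anti} from it in Section 2.2.

\subsection{Containers in $[n]^D$}

Throughout this subsection, $D\ge D_0$.

\paragraph{Weights.} For $0\le j\le n$ and $x\in[n]^D$, set
$$w(j)=\frac{6j(n-j)}{n^2-1},\qquad W(x)=\sum_{i=1}^Dw(x_i).$$
Then $w(0)=w(n)=0$ and $0\le w\le2$, and the average of $w$ over $[n]$ is $1$. Call $x$ \emph{typical} if $|W(x)-D|\le k$, and \emph{atypical} otherwise.

\begin{lemma}\label{typical}
An antichain contains at most $2N/D$ atypical points.
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite{Hoeffding} says that a sum of $m$ independent $[0,2]$-valued random variables differs from its mean by at least $t>0$ with probability at most $2e^{-t^2/(2m)}$. Since $|w(x_D)-1|\le1$, an atypical point $x$ satisfies
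$$\Big|\sum_{i<D}w(x_i)-(D-1)\Big|>k-1=2\sqrt{D\log D}.$$
This leaves at most $2n^{D-1}/D^2$ possibilities for $(x_1,\dots,x_{D-1})$. Each of them extends to at most one point of a given antichain. Now apply \eqref{crude}.
\end{proof}

\paragraph{Boundaries of up-sets.} For an up-set $U$ and a point $x\in U$, let
$$b_U(x)=\sum_{i\,:\,x-e_i\notin U}w(x_i).$$
This is the total weight of the downward steps from $x$ that leave $U$. A step that leaves the box has weight $w(0)=0$.

\begin{lemma}\label{boundary}
Every up-set $U$ satisfies $\sum_{x\in U}b_U(x)\le(D+2k)N$.
\end{lemma}

\begin{proof}
Suppose that a line in direction $i$ meets $U$. The intersection consists of the points of the line with $x_i\ge j$, for some $j\in[n]$. Only the lowest of these points has $x-e_i\notin U$, and the weight of that step is
$$w(j)=\sum_{t=j}^{n-1}\big(w(t)-w(t+1)\big)=\frac{6}{n^2-1}\sum_{t=j}^{n-1}(2t-n+1).$$
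Summing over all lines in all directions gives
\begin{equation}\label{identity}
\sum_{x\in U}b_U(x)=\sum_{x\in U}h(x),\qquad\text{where}\quad h(x)=\frac{6}{n^2-1}\big(2r(x)-(n-1)D\big).
\end{equation}
The right side is largest for the up-set $U^*=\{x:h(x)\ge0\}$, so we may assume that $U=U^*$. Now $b_{U^*}$ equals $W$ on the lowest level of $U^*$ and vanishes on the higher levels. The lowest level is an antichain, and $W\le2D$ everywhere. Hence, by Lemma \ref{typical},
\[
\sum_{x\in U^*}b_{U^*}(x)\le(D+k)N+2D\cdot\frac{2N}{D}\le(D+2k)N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{containers}]
For $S\subset[n]^D$, define
$$U(S)=\{x\in[n]^D:x\not\preccurlyeq s\text{ for all }s\in S\},\qquad
C(S)=\{x\in U(S):b_{U(S)}(x)\ge D-2k\}.$$
Since $U(S)$ is an up-set and $k\le D/4$, Lemma \ref{boundary} gives
$$|C(S)|\le\frac{D+2k}{D-2k}\,N\le\Big(1+\frac{8k}{D}\Big)N.$$
This is (i).

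For (ii), start with $S=\varnothing$ and go through the points of $I$ \emph{in order of decreasing rank}, breaking ties arbitrarily. When $x$ is reached, let $S_x$ be the current set, and add $x$ to it if and only if $x\notin C(S_x)$. From now on $S$ denotes the final set.

Let $x\in I\setminus S$. Then $x\in U(S)$, because $I$ is an antichain. Also $x\in C(S_x)$ and $U(S)\subset U(S_x)$, so $b_{U(S)}(x)\ge b_{U(S_x)}(x)\ge D-2k$. Thus $I\setminus S\subset C(S)$.

It remains to bound $|S|$. For $x\in S$, let
$$Z_x=\{x-e_1,\dots,x-e_D\}\cap U(S_x).$$
We have $x\in U(S_x)$, again because $I$ is an antichain. So $x$ was added because $b_{U(S_x)}(x)<D-2k$. If $x$ is typical, it follows that
\begin{equation}\label{many}
2|Z_x|\ge W(x)-b_{U(S_x)}(x)>(D-k)-(D-2k)=k.
\end{equation}

We claim that \emph{the sets $Z_x$ are pairwise disjoint and their union is an antichain}. Each $Z_x$ lies in a single level. Suppose that $x$ was added before $y$, and let $u\in Z_x$ and $v\in Z_y$. As $x\in S_y$ and $v\in U(S_y)$, we have $v\not\preccurlyeq x$, and therefore $v\not\preccurlyeq u$. In particular $u\ne v$. The order of the scan gives $r(u)\ge r(v)$, so $u\preccurlyeq v$ is impossible too. This proves the claim.

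Consequently $\sum_{x\in S}|Z_x|\le N$, and by \eqref{many} the set $S$ has at most $2N/k$ typical points. By Lemma \ref{typical} it has at most $2N/D\le N/k$ atypical ones. Hence $|S|\le3N/k$.
\end{proof}

\subsection{Counting the antichains}

The sets $S$ in Theorem \ref{containers}(ii) are antichains. This lets us count them without losing a factor of $\log n$.

\begin{lemma}\label{lines}
An antichain in $[n]^D$ is determined by the set of lines in directions $1$ and $2$ that it meets.
\end{lemma}

\begin{proof}
Fix the coordinates $x_3,\dots,x_D$. In the resulting plane, the antichain consists of points $(p_1,q_1),\dots,(p_m,q_m)$ with $p_1<\dots<p_m$ and $q_1>\dots>q_m$. These points can be recovered from the sets $\{p_1,\dots,p_m\}$ and $\{q_1,\dots,q_m\}$, which the lines record.
\end{proof}

By \eqref{crude}, the number of lines in directions $1$ and $2$ is $2n^{D-1}\le2DN$. So Lemma \ref{lines} already gives $\log_2\mathcal A_{D,n}\le2DN$, which proves Theorem \ref{anti} for $D<D_0$ once $K$ is large enough.

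Now let $D\ge D_0$. An antichain with at most $3N/k$ points meets at most $6N/k$ of these lines. Using the standard bound $\sum_{j\le t}\binom mj\le(em/t)^t$, valid for real $0<t\le m$, we see that the number of such antichains is at most
$$\sum_{j\le6N/k}\binom{2DN}{j}\le\Big(\frac{eDk}{3}\Big)^{6N/k}\le D^{12N/k}.$$
By Theorem \ref{containers}, every antichain is the union of one of these small antichains $S$ and a subset of $C(S)$. Therefore
$$\log_2\mathcal A_{D,n}\le\Big(1+\frac{8k}{D}+\frac{12\log_2D}{k}\Big)N.$$
Since $k=1+2\sqrt{D\log D}$, both error terms are $O(\sqrt{\log D/D})$ with absolute constants. This proves Theorem \ref{anti}, and with it Theorem \ref{main}. \qed

\paragraph{Remark.} The proof above never used that a largest antichain is a level. The same lemmas also reduce \eqref{width} to the ordinary central limit theorem. Let $H=\sum_x\max(h(x),0)$. By \eqref{identity} and Lemma \ref{boundary}, applied to $U^*$, we have $H\le(D+2k)N$. Conversely, let $U$ be the up-set generated by an antichain of size $N$. On that antichain $b_U=W$, so \eqref{identity} and Lemma \ref{typical} give $H\ge(D-k)(1-2/D)N$. Thus $N=(1+o(1))H/D$, uniformly in $n$.

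For a uniformly random $x$, the variable $h(x)$ has variance $\sigma^2=12D/(n^2-1)$. It is a sum of $D$ independent, identically distributed, centered terms, each at most $\sqrt3$ times its standard deviation in absolute value. By Lindeberg's theorem, $h/\sigma$ tends in distribution to a standard Gaussian along every sequence $n=n(D)\ge2$. Its second moment is $1$, so the mean of its positive part tends to $1/\sqrt{2\pi}$. Hence $H=(1+o(1))\,n^D\sigma/\sqrt{2\pi}$, and \eqref{width} follows.

\begin{thebibliography}{99}
\small

\bibitem{AZ} R. Ahlswede and Z. Zhang, An identity in combinatorial extremal theory, \emph{Adv. Math.} 80 (1990), 137--151.

\bibitem{Anderson} I. Anderson, On primitive sequences, \emph{J. London Math. Soc.} 42 (1967), 137--148.

\bibitem{BTW} J. Balogh, A. Treglown and A. Z. Wagner, Applications of graph containers in the Boolean lattice, \emph{Random Structures Algorithms} 49 (2016), 845--872.

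\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} (2) 23 (1951), 191--193.

\bibitem{CCT} T. Carroll, J. Cooper and P. Tetali, Counting antichains and linear extensions in generalizations of the Boolean lattice, manuscript.

\bibitem{FRT} V. Falgas-Ravry, E. R\"aty and I. Tomon, Dedekind's problem in the hypergrid, arXiv:2310.12946.

\bibitem{FPSS} J. Fox, J. Pach, B. Sudakov and A. Suk, Erd\H{o}s--Szekeres-type theorems for monotone paths and convex bodies, \emph{Proc. Lond. Math. Soc.} 105 (2012), 953--982.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JPS} M. Jenssen, J. Park and M. Sarantis, On the number of antichains in $\{0,1,2\}^n$, arXiv:2601.07650.

\bibitem{Kahn} J. Kahn, Entropy, independent sets and antichains: a new approach to Dedekind's problem, \emph{Proc. Amer. Math. Soc.} 130 (2002), 371--378.

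\bibitem{Kleitman} D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, \emph{Proc. Amer. Math. Soc.} 21 (1969), 677--682.

\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{MS} G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem, \emph{Adv. Math.} 262 (2014), 1107--1129.

\bibitem{NSS} J. Noel, A. Scott and B. Sudakov, Supersaturation in posets and applications involving the container method, \emph{J. Combin. Theory Ser. A} 154 (2018), 247--284.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PST} J. Park, M. Sarantis and P. Tetali, Note on the number of antichains in generalizations of the Boolean lattice, \emph{Combinatorial Theory} 5(1) (2025), \#7.

\bibitem{Pippenger} N. Pippenger, Entropy and enumeration of Boolean functions, \emph{IEEE Trans. Inform. Theory} 45 (1999), 2096--2100.

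\bibitem{PZ} C. Pohoata and D. Zakharov, On the number of high-dimensional partitions, arXiv:2112.02436.

\bibitem{Sap} A. A. Sapozhenko, The number of antichains in ranked posets (in Russian), \emph{Diskret. Mat.} 1 (1989), 74--93.

\end{thebibliography}

\end{document}
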